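# MSO with cardinality constraints: the boundary of fixed-parameter tractability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gima and Otachi proved that MSO with linear global and local cardinality constraints on its free variables has fixed-parameter tractable (FPT) model checking, parameterized by vertex integrity. We allow cardinality constraints on arbitrarily quantified variables, and we replace vertex integrity by the more general *flip integrity*. Under a standard non-uniform assumption, a hereditary class is tractable exactly when its flip integrity is bounded. We also answer two questions of Gima and Otachi. For their logic we obtain the ETH-optimal double-exponential dependence on vertex integrity, and we give a meta-theorem for equitable partitions into an unbounded number of parts.

## 1. Introduction

Graphs are finite and simple, and input graphs may carry vertex colours. MSO means MSO₁. We write $n$ for the number of vertices, $N$ for the input length, and $G(u,v)\in\{0,1\}$ for the adjacency matrix.

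### 1.1 Previous results

The logic $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ of Knop, Koutecký, Masařík and Toufar [KKMT] extends MSO by constraints on the **free** set variables $X_i$. These are linear inequalities in the numbers $|X_i|$, and prescribed intervals for the numbers $|N(v)\cap X_i|$. With the formula length as an additional parameter, model checking is:

- FPT by neighbourhood diversity, and XP by treewidth [KKMT], building on [GaO];
- FPT by vertex integrity [GO], where $\mathrm{vi}(G)$ is the minimum over $S\subseteq V(G)$ of $|S|$ plus the largest order of a component of $G-S$;
- W[1]-hard by treedepth and by twin-cover [KMT].

To my knowledge, these two incomparable FPT results are the strongest known. The time bound stated in [GO] is triple exponential. Lampis and Mitsou [LM] showed that, under ETH, some fixed MSO formula cannot be decided in time $2^{2^{o(\mathrm{vi}^2)}}n^{O(1)}$. Gima and Otachi ask to close this gap. They also ask for a unified treatment of equitable partition problems parameterized by vertex integrity alone; two such problems are solved individually in [G+].

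For constraints on quantified variables, Dreier, Ganian and Hamm [DGH] give approximation and XP algorithms for a fragment. Gima [Gi] gives FPT algorithms by clique-width for predicates of the form "$X$ is a minimum set satisfying $\psi(X)$". He also shows that letting $\psi$ depend on one further set variable makes the problem hard for every level of the polynomial hierarchy, already on trees of depth four.

### 1.2 The logic and the parameter

**Presburger MSO (PMSO)** is MSO with three further kinds of atoms, which may occur under arbitrary negations and quantifiers.

- **(A1)** $a_1|Y_1|+\dots+a_j|Y_j|\le b$, for any set variables, free or bound. The integers $a_i$ are part of the formula. The bound $b$ is an integer, or a symbol whose value is supplied by the input.
- **(A2)** $\mathrm{Loc}_\alpha(Y)$, for any set variable. The input supplies integers $\ell_\alpha(v),u_\alpha(v)$ for every vertex $v$. The atom says that $\ell_\alpha(v)\le|N(v)\cap Y|\le u_\alpha(v)$ for all $v$.
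- **(A3)** A symbol for which the input supplies an entire inequality $\sum_i a_i|X_i|\le b$. Here $X_1,\dots,X_s$ are the free variables of the whole formula, and they are never requantified.

Numbers supplied by the input are in binary and do not count towards $|\varphi|$. *Model checking* asks whether some assignment of $X_1,\dots,X_s$ satisfies $\varphi$.

The logic $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ is the fragment $\psi\wedge\bigwedge_i\mathrm{Loc}_{\alpha_i}(X_i)$, where the only non-MSO atoms of $\psi$ are of kind (A3). Full PMSO also expresses minimum-cardinality predicates with any number of external variables, and conditions such as "every $Y\subseteq X$ satisfies $|N[Y]\cap X|\ge|N[Y]\setminus X|$".

A **$c$-flip** of $G$ is given by a labelling $\lambda:V(G)\to[c]$ and a symmetric matrix $M\in\{0,1\}^{c\times c}$. It is the graph $H$ with
$$H(u,v)=G(u,v)\oplus M(\lambda u,\lambda v)\qquad(u\ne v).$$
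If all components of $H$ have at most $k$ vertices, we call $(\lambda,M)$ a **$(c,k)$-decomposition** and the components its **blocks**. The **flip integrity** $\mathrm{fi}(G)$ is the least $k$ such that $G$ has a $(k,k)$-decomposition. This structure goes back to [BBW00], and a rank version is studied in [B+].

Neighbourhood diversity $d$ gives a $(d,1)$-decomposition. Vertex integrity $k$, witnessed by $S$, gives a $(2^k+k,k)$-decomposition: give each vertex of $S$ its own label, label the others by their neighbourhoods in $S$, and flip away all edges meeting $S$. Conversely, complements of perfect matchings have $\mathrm{fi}\le2$, while both other parameters are unbounded on them.

### 1.3 New results

**Theorem 1.** PMSO model checking is solvable in time $f(\mathrm{fi}(G),|\varphi|)\,N^{O(1)}$ for a computable $f$. No decomposition needs to be supplied.

This contains the FPT theorems of [GO] and [KKMT], and extends both their logic and their graph classes.

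**Theorem 2.** $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ model checking is solvable in time
$$2^{2^{O(k^2+k|\varphi|)}}N^{O(1)},\qquad k=\mathrm{vi}(G),$$
and also in time $2^{2^{\mathrm{poly}(\mathrm{fi}(G))\cdot|\varphi|}}N^{O(1)}$.

For fixed formulas, the first bound matches the ETH lower bound of [LM].

**Theorem 3.** The following problem is FPT parameterized by $\mathrm{fi}(G)+|\psi|$. The input consists of $G$, a set $W\subseteq V(G)$, an integer $r\ge1$, and a PMSO formula $\psi(X)$ without (A3) atoms, with its numerical data. The question is whether $W$ can be partitioned into $r$ nonempty sets that each satisfy $\psi$.

Here $r$ is not a parameter. Adding $\lfloor |W|/r\rfloor\le|X|\le\lceil |W|/r\rceil$ to $\psi$ makes the partition equitable.

For the parameter vertex integrity, Theorems 1 and 3 also hold with edge and edge-set variables. As in [GO], add for each edge a specially coloured vertex adjacent to its two ends, give the new vertices vacuous local constraints, and relativize all variables. The new graph has vertex integrity at most $\mathrm{vi}(G)^2$.

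Model checking *on a class* $\mathcal C$ means that the underlying uncoloured graph is promised to lie in $\mathcal C$. A class is *hereditary* if it is closed under induced subgraphs.

**Theorem 4.** Let $\mathcal C$ be a hereditary class of unbounded flip integrity.

1. $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$ model checking on $\mathcal C$ is W[1]-hard parameterized by $|\varphi|$, even without local constraints.
2. Some fixed PMSO sentence is NP-hard to check on $\mathcal C$.

The reductions use polynomial advice. They need no advice if $\mathcal C$ is closed under subgraphs or is defined by finitely many forbidden induced subgraphs.

Thus, assuming $\mathrm{W[1]}\not\subseteq\mathrm{FPT/poly}$, **model checking for either logic is FPT on a hereditary class if and only if the class has bounded flip integrity.**

## 2. Tools

Besides the classical theorems of Hall and Kőnig, we use the following results.

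**(T1)** [Co] Every Presburger formula can be effectively converted into an equivalent Boolean combination of linear inequalities and linear congruences with constant moduli.

**(T2)** [Le, Ka] Feasibility of an integer linear program (ILP) with $d$ variables and encoding length $L$ is decidable in time $d^{O(d)}L^{O(1)}$.

**(T3)** [GR, Theorem 2] Let $P,Q\subseteq\mathbb R^d$ be rational polyhedra with $P$ bounded. Whether $Q$ contains a sum of integer points of $P$, with repetitions allowed, is decidable in time $\mathrm{enc}(P)^{2^{O(d)}}\mathrm{enc}(Q)^{O(1)}$. Here $\mathrm{enc}$ denotes encoding length.

**(T4)** [JKMS] Bin Packing with numbers in unary is W[1]-hard parameterized by the number of bins.

A vertex set $Z$ *distinguishes* disjoint sets $D_1,\dots,D_m$ if two vertices of $\bigcup_iD_i$ have the same neighbours in $Z$ exactly when they lie in the same $D_i$. A class has *infinite distinguishing number* if, for every $m$, some member has a set distinguishing $m$ sets of size $m$. The next two results are also restated in [ACFL].

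**(T5)** [BBW00, Lemma 27] For a hereditary class of finite distinguishing number, there are constants $c,d,e$ with the following property. From every member one can delete at most $e$ vertices so that the rest has a $c$-flip of maximum degree at most $d$.

**(T6)** [BBW05] A hereditary class of infinite distinguishing number contains one of the following classes, or the class of its complements:

- disjoint unions of cliques;
- star forests in which the set of centres, the set of leaves, each of the two, or neither is made into a clique (four classes);
- chain graphs;
- threshold graphs.

## 3. Finding a decomposition

**Lemma 5.** There is a polynomial-time algorithm that, given $G$, finds a $(k',k')$-decomposition with $k'\le18\,\mathrm{fi}(G)^9$.

*Proof.* We run the procedure below for every $k\in[n]$ and return the best decomposition found. It suffices to analyse the run with $k=\mathrm{fi}(G)$. For the analysis, fix a $(k,k)$-decomposition $(\lambda,M)$ with flipped graph $H$.

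*Labels.* The adjacency row of $u$ differs from $(M(\lambda u,\lambda v))_v$ only inside the block of $u$. So the rows of equally labelled vertices have Hamming distance at most $2k$.

Greedily choose a maximal set $Z$ of vertices whose rows have pairwise distance greater than $2k$. Then $|Z|\le k$. Assign to each $u$ a centre $z(u)\in Z$ whose row is within distance $2k$ of its own, and put
$$\lambda'(u)=(z(u),\,N(u)\cap Z).$$
At most $k^2$ vertices lie in blocks meeting $Z$. For every other vertex, $\lambda(u)$ determines $N(u)\cap Z$. Hence $\lambda'$ has at most $k(k^2+k)\le2k^3$ classes.

*The matrix.* Let $A,B$ be classes of $\lambda'$, and let $z_A$ be the common centre of the vertices of $A$. The value $G(z_A,v)$ is the same for all $v\in B$; call it $\mu(A,B)$. Each $u\in A$ satisfies $G(u,v)=\mu(A,B)$ for all $v\in B$, with at most $2k$ exceptions.

If $\mu(A,B)=\mu(B,A)$, which includes the case $A=B$, let $M'(A,B)$ be this value. Otherwise assume $|A|\le|B|$ and put $M'(A,B)=M'(B,A)=\mu(A,B)$. In this second case every pair in $A\times B$ is an exception for one of its ends. So $|A||B|\le2k(|A|+|B|)$, which gives $|A|\le4k$.

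Let $H'$ be the flip given by $(\lambda',M')$. In both cases, a vertex has at most $4k$ neighbours in $H'$ in each class. So $H'$ has maximum degree at most $8k^4$.

*Components.* The symmetric difference $D=H\oplus H'$ has maximum degree less than $9k^4$. Adjacency of distinct vertices in $D$ depends only on their classes under the joint labelling $(\lambda,\lambda')$, and there are at most $2k^4$ such classes.

If $u$ has a $D$-neighbour $v$, then $v$ is $D$-adjacent to every vertex other than itself in the class of $u$. That class therefore has at most $9k^4$ vertices. So $D$ has at most $18k^8$ non-isolated vertices.

A block of $H$ containing none of these vertices is also a component of $H'$. The remaining blocks contain at most $18k^9$ vertices in total. ∎

## 4. Proof of Theorem 1

We replace set quantifiers by integer quantifiers. For sets with no graph structure, this idea is due to Feferman and Vaught [FV]; see also [KNR].

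Fix a $(c,k)$-decomposition $(\lambda,M)$ with flipped graph $H$. Discard unused labels and all colours not mentioned in $\varphi$. In Sections 4 and 6, *bounded* means bounded by a computable function of $c$, $k$ and the formula length.

### 4.1 Censuses

Fix a linear order on each block, so that its vertices are identified with *positions* $1,2,\dots$. Let $\bar A=(A_1,\dots,A_j)$ be vertex sets. The **$j$-type** of a block $B$ records the graph $H[B]$ on its positions and, for each position, its label, its colours and its membership in each $A_i$. With $p$ colours, the set $T_j$ of possible $j$-types satisfies
$$|T_j|\le k\,2^{k^2}c^k\,2^{k(p+j)}.\tag{1}$$
The **census** $\#\bar A\in\mathbb N^{T_j}$ counts the blocks of each type. Each $|A_i|$ is a linear form in the census.

A $j$-type has at most $2^k$ extensions to a $(j+1)$-type, and a new set can be chosen independently in each block. Hence, if $x=\#\bar A$, a vector $y\in\mathbb N^{T_{j+1}}$ equals $\#(\bar A,A')$ for some $A'$ if and only if
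$$\sum_{t'\text{ extends }t}y_{t'}=x_t\qquad\text{for all }t\in T_j.\tag{2}$$
Likewise, let $n_t$ be the number of blocks of $0$-type $t$. The censuses of $s$-tuples are exactly the vectors $x\in\mathbb N^{T_s}$ with
$$\sum_{t'\text{ extends }t}x_{t'}=n_t\qquad\text{for all }t\in T_0.\tag{3}$$

Replace vertex variables by set variables constrained to be singletons. The MSO atoms then become:

- $Y\subseteq Y'$, and $Y\subseteq C$ for a colour $C$;
- $|Y|=1$;
- $\mathrm{Adj}(Y,Y')$, meaning that some vertex of $Y$ is $G$-adjacent to some vertex of $Y'$.

**Observation 6.** Given $M$, the truth of each of these atoms is computable from the numbers $\min(x_t,2)$, where $x$ is the census.

*Proof.* This is clear for inclusions and singletons. The atom $\mathrm{Adj}(Y,Y')$ has a witness inside one block exactly when some occurring type has distinct positions $u\in Y$, $v\in Y'$ with $H(u,v)\oplus M(\lambda u,\lambda v)=1$. It has a witness in two different blocks exactly when there are occurring types $t,t'$, with $x_t\ge2$ if $t=t'$, that have positions $u\in Y$ and $v\in Y'$ respectively with $M(\lambda u,\lambda v)=1$. ∎

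### 4.2 Local constraints

Let $v$ have label $a$ and lie in the block $B$. Then
$$|N_G(v)\cap Y|=d_a(Y)+\delta_v(Y),\tag{4}$$
where
$$d_a(Y)=\sum_{w\in Y}M(a,\lambda w),\qquad \delta_v(Y)=\sum_{w\in Y\cap B}\bigl(G(v,w)-M(a,\lambda w)\bigr).$$
The term $d_a(Y)$ is a linear form in the census. The term $\delta_v(Y)$ lies in $[-k,k]$ and is determined by the type of $B$ and the position of $v$.

For a local constraint with bounds $\ell,u$, put
$$L_a=\max_{\lambda v=a}\ell(v),\qquad U_a=\min_{\lambda v=a}u(v).$$
For $v$ with label $a$, define two *offsets* in $[0,2k]$:
$$o^-(v)=\min(L_a-\ell(v),2k),\qquad o^+(v)=\min(u(v)-U_a,2k).$$

**Lemma 7.** A set $Y$ satisfies the local constraint if and only if
$$L_{\lambda v}-o^-(v)\le|N_G(v)\cap Y|\le U_{\lambda v}+o^+(v)\qquad\text{for all }v.\tag{5}$$

*Proof.* For $v$ with label $a$, the bounds in (5) are $\max(\ell(v),L_a-2k)$ and $\min(u(v),U_a+2k)$. So (5) implies the constraint.

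Conversely, suppose the constraint holds. Some vertex of label $a$ has at least $L_a$ neighbours in $Y$. By (4), every vertex of label $a$ then has at least $L_a-2k$. The upper bound is symmetric. ∎

So the $2n$ numbers in a local constraint reduce to $2c$ numbers and boundedly many colours.

### 4.3 The translation

Record the offsets of every local constraint in $\varphi$ as additional colours, and take types with respect to these colours as well.

**Lemma 8.** Let $\varphi$ have $s$ free set variables and no (A3) atoms. In FPT time one can compute a quantifier-free Presburger formula $\Phi$ such that, for all $\bar A$,
$$G\models\varphi(\bar A)\iff\Phi(\#\bar A).$$
The number of atoms of $\Phi$, its moduli and the coefficients of its variables are bounded.

*Proof.* Treat the input bounds $b$ of the (A1) atoms, and the numbers $L_a,U_a$ of each local constraint, as additional free integer variables. There are boundedly many of them.

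By induction, we translate each subformula with $j$ set variables in scope into a Presburger formula about the census $x\in\mathbb N^{T_j}$.

- MSO atoms are translated by Observation 6.
- An (A1) atom is a linear inequality in $x$ and $b$.
- An (A2) atom becomes the conjunction, over $t\in T_j$, of "$x_t=0$, or (5) holds at every position of $t$". By (4), each instance of (5) is a pair of linear inequalities in $x,L_a,U_a$. This is correct by Lemma 7.
- Boolean connectives are kept.
- If $\chi$ has translation $\chi^*$, then $\exists Y\chi$ becomes "there is $y\ge0$ satisfying (2) and $\chi^*(y)$". Universal quantifiers are handled by negation.

The resulting formula depends only on $\varphi,c,k,M$, so it has bounded length. Eliminate its quantifiers by (T1), and only then substitute the values of $b,L_a,U_a$. The substitution changes only constant terms. ∎

*Proof of Theorem 1.* Compute a decomposition by Lemma 5. As in [GaO, KKMT, GO], try all truth values for the (A3) atoms. For each choice, substitute these values into $\varphi$ and apply Lemma 8.

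We must decide whether some $x\in\mathbb N^{T_s}$ satisfies $\Phi$, the equations (3), and the (A3) inequalities or their negations, as chosen. Put $\Phi$ in disjunctive normal form. Over the integers, a negated inequality is an inequality, and a negated congruence is a bounded disjunction of congruences. A congruence is an equation with one new variable.

We obtain boundedly many ILPs, each with boundedly many variables, and solve them by (T2). ∎

## 5. Proof of Theorem 2

We follow the guess-and-ILP scheme of [GO], but use Hall's theorem to keep the local constraints out of the types. In this section there are **no** offset colours.

The next lemma is the flip version of the kernel lemma of [LM]. Put $\theta_q=2^{kq+1}$.

**Lemma 9.** Among graphs with a $(c,k)$-decomposition with matrix $M$, the truth of an MSO formula of quantifier rank at most $q$ depends only on the capped census $(\min(x_t,\theta_q))_t$.

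*Proof.* We use induction on $q$. The case $q=0$ is Observation 6. For the step, let $x,x'$ agree when capped at $\theta_{q+1}=2^k\theta_q$, and let $y$ refine $x$ in the sense of (2). It suffices to find a refinement $y'$ of $x'$ that agrees with $y$ when capped at $\theta_q$.

Consider a type $t$. If $x_t=x'_t$, copy $y$ on the extensions of $t$. Otherwise $x_t,x'_t\ge2^k\theta_q$, so some extension $t^*$ has $y_{t^*}\ge\theta_q$. Put $y'_{t'}=\min(y_{t'},\theta_q)$ for the other extensions $t'$, and give the remainder of $x'_t$ to $t^*$. This remainder is at least $2^k\theta_q-(2^k-1)\theta_q=\theta_q$. ∎

Let $\varphi=\psi\wedge\bigwedge_{i\le s}\mathrm{Loc}_{\alpha_i}(X_i)$. Put
$$T=T_s,\qquad \theta=\theta_{|\varphi|},\qquad K=2^{k^2+k\log_2c+k|\varphi|}.$$
By (1), both $|T|$ and $\theta$ are $K^{O(1)}$. We give an algorithm running in time $2^{K^{O(1)}}N^{O(1)}$. It enumerates all combinations of three guesses.

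1. Guess the truth values of the (A3) atoms. This turns $\psi$ into an MSO formula $\psi'$.
2. Guess the capped census $\hat x\in[0,\theta]^T$.
3. For each $i\le s$ and each label $a$, let $L_a,U_a$ be the numbers belonging to $\alpha_i$. Guess either an exact value of $d_a(X_i)$ in $[L_a-k,L_a+k]\cup[U_a-k,U_a+k]$, or that $(i,a)$ is *safe*, meaning $L_a+k\le d_a(X_i)\le U_a-k$.

By (4), every solution has $L_a-k\le d_a(X_i)\le U_a+k$, so the third guess covers all solutions. The number of combinations is at most
$$2^{|\varphi|}(\theta+1)^{|T|}(4k+3)^{sc}=2^{K^{O(1)}}.$$

*Checking $\psi'$.* Build a graph with an assignment of census $\hat x$, by taking $\hat x_t$ disjoint copies of each type $t$ and flipping by $M$. It has at most $k\theta|T|=K^{O(1)}$ vertices. Evaluate $\psi'$ on it by brute force, in time $2^{K^{O(1)}}$, and discard the guess if $\psi'$ fails. Otherwise, by Lemma 9, every assignment in $G$ with capped census $\hat x$ satisfies $\psi'$.

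*Checking local constraints.* Consider assignments that agree with guess 3. If $(i,a)$ is safe, then $\alpha_i$ holds at every vertex of label $a$. If $d_a(X_i)$ was guessed exactly, then (4) decides whether $\alpha_i$ holds at a given vertex of label $a$ from the type of its block.

So for each block $B$ we can compute the list $\Lambda(B)\subseteq T$ of those extensions of its $0$-type under which all local constraints hold on $B$.

Apply Hall's theorem to match $x_t$ copies of each type $t$ to the blocks. It shows that $x\in\mathbb N^T$ is the census of an assignment giving every block a type from its list if and only if $\sum_tx_t$ equals the number of blocks and
$$\sum_{t\in J}x_t\le|\{B:\Lambda(B)\cap J\ne\emptyset\}|\qquad\text{for all }J\subseteq T.$$

*The ILP.* Add to these conditions the linear constraints saying that $x$ agrees with guesses 1–3. The resulting ILP is feasible exactly when some solution agrees with the guesses. It has $|T|$ variables and $2^{|T|}+K^{O(1)}$ constraints, so (T2) solves it in time $2^{K^{O(1)}}N^{O(1)}$.

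For $k=\mathrm{vi}(G)$, a witnessing set can be found in time $k^{O(k)}n^{O(1)}$ [DDH]. It gives $c\le2^k+k$, and hence $K=2^{O(k^2+k|\varphi|)}$. For flip integrity, use Lemma 5. ∎

## 6. Proof of Theorem 3

We may assume $r\le n$ and $n\ge2$. Make $W$ a colour and add $X\ne\emptyset$ to $\psi$. Lemmas 5 and 8 give a formula $\Psi$ on censuses in $\mathbb N^{T_1}$. We regard a $1$-type as a pair $(t,P)$, where $t\in T_0$ and $P$ is a set of positions.

### Step 1: an arithmetic reformulation

A *pattern* is a pair $\sigma=(t,\pi)$, where $t\in T_0$ has at least one position in $W$, and $\pi$ partitions these positions into nonempty *pieces*.

Consider integer vectors $w$ with one entry $w_{\sigma,P}\in[0,n]$ for each pattern $\sigma$ and each of its pieces $P$. Write $w(\sigma)=\sum_Pw_{\sigma,P}$, and define $y(w)$ by
$$y_{t,P}=\sum_{\pi\ni P}w_{(t,\pi),P}\quad(P\ne\emptyset),\qquad y_{t,\emptyset}=n_t-\sum_{P\ne\emptyset}y_{t,P}.$$
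Call $w$ *good* if $\Psi(y(w))$ holds.

**Claim.** The required partition exists if and only if there are good vectors $w^1,\dots,w^r$ and numbers $x_\sigma\in\mathbb N$ such that

- (a) $\sum_\pi x_{(t,\pi)}=n_t$ for each $t$ with a position in $W$;
- (b) $\sum_jw^j_{\sigma,P}=x_\sigma$ for each pattern $\sigma$ and each of its pieces $P$;
- (c) $w^j(\sigma)\le x_\sigma$ for all $j$ and $\sigma$.

*Proof.* A partition of $W$ induces a pattern on each block meeting $W$. Let $x_\sigma$ count the blocks with pattern $\sigma$, and let $w^j_{\sigma,P}$ count those that meet part $j$ exactly in $P$. Then (a)–(c) hold, and part $j$ has census $y(w^j)$.

Conversely, assign patterns to blocks according to (a). For each $\sigma=(t,\pi)$, form a bipartite multigraph between $\pi$ and $[r]$, with $w^j_{\sigma,P}$ edges between $P$ and $j$. By (b) and (c), each piece has degree exactly $x_\sigma$, and each $j$ has degree at most $x_\sigma$.

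By Kőnig's theorem, this multigraph has a proper edge colouring with $x_\sigma$ colours. Identify the colours with the blocks of pattern $\sigma$. Each piece sees each colour exactly once. Put piece $P$ of block $B$ into part $j$ if the edge of colour $B$ at $P$ ends in $j$.

No part receives two pieces of one block. So part $j$ has census $y(w^j)$ and satisfies $\psi$. ∎

### Step 2: removing (c) for almost all parts

For each $\sigma$, guess a number $\tau_\sigma\le n$, either $0$ or a power of $2$, and impose
$$\tau_\sigma\le x_\sigma\le2\tau_\sigma.\tag{6}$$
Call $w$ *light* if $w(\sigma)\le\tau_\sigma$ for every $\sigma$. Light vectors satisfy (c) automatically.

By (b) and (6), $\sum_jw^j(\sigma)\le2k\tau_\sigma$. So for each $\sigma$, at most $2k$ indices $j$ have $w^j(\sigma)>\tau_\sigma$. Let $h$ be the minimum of $r$ and $2k$ times the number of patterns. Then $h$ is bounded, and after reordering we may require $w^{h+1},\dots,w^r$ to be light.

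Eliminate the $x_\sigma$ using (b). The remaining task is to find $h$ good vectors and $r-h$ light good vectors, subject to a linear system in $w^1,\dots,w^h$ and the **sum** $\sum_{j>h}w^j$. The system consists of (a), (b), (6), and (c) for $j\le h$.

### Step 3: applying (T3)

Put $\Psi(y(w))$ in disjunctive normal form as in Section 4.3. Its coefficients and moduli are bounded, and the entries of $w$ lie in $[0,n]$. So we may truncate the constants of inequalities, reduce the constants of congruences, and restrict the auxiliary variables, all to absolute value at most $gn$ for a bounded $g$.

Thus the set of good vectors is a union of boundedly many sets, each a projection of the integer points of a polytope. These polytopes have bounded dimension and encoding length at most $g'\log n$, for a bounded $g'$. The same holds for the light good vectors.

Take one copy of the first list of polytopes for each *role* $1,\dots,h$, and one copy of the second list for role $0$. Write all these polytopes as $\{z_i:A_iz_i\le b_i\}$, on disjoint sets of variables. Each system includes upper and lower bounds on all its variables. Define the polytope
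$$P^*=\Bigl\{(e_i,z_i)_i:\ e_i\ge0,\ \sum_ie_i=1,\ A_iz_i\le e_ib_i\Bigr\}.$$
Its integer points are exactly those in which one $e_i$ equals $1$, the corresponding $z_i$ is an integer point of the $i$-th polytope, and all other coordinates are $0$.

In a sum of integer points of $P^*$, the number of summands of each role is a linear function of the coordinates. So is the sum of their $w$-vectors. Let $Q$ require one summand of each role $1,\dots,h$, exactly $r-h$ summands of role $0$, and the linear system of Step 2. Then (T3), applied to $P^*$ and $Q$, decides the remaining task.

Over all guesses of the $\tau_\sigma$, this takes time $(g''\log n)^{g''}$ for a bounded $g''$. That is at most a bounded multiple of $n$. ∎

## 7. Proof of Theorem 4

**Lemma 10.** Let $\mathcal C$ be hereditary with unbounded flip integrity. There is an MSO formula $\varepsilon(x,y)$ with the following property. For every $m$ there is a coloured graph $G_m$ on $O(m^2)$ vertices, with underlying graph in $\mathcal C$, and disjoint $m$-element vertex sets $D_1,\dots,D_m$, such that $\varepsilon(x,y)$ holds exactly when $x$ and $y$ lie in a common $D_i$.

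If $\mathcal C$ is closed under subgraphs or is defined by finitely many forbidden induced subgraphs, then $G_m$ and the sets $D_i$ can be constructed in time polynomial in $m$.

*Proof.* In every case, $D=\bigcup_iD_i$ is one of the colours.

*Case 1: the distinguishing number is infinite.* Take a member of $\mathcal C$ in which a set $Z$ distinguishes $m$ sets $D_i$ of size $m$. One vertex of $Z$ for each pair of sets suffices, so assume $|Z|\le m^2$. Let $G_m$ be the subgraph induced on $Z\cup D$, with $Z$ as a colour. The formula $\varepsilon$ says that $x,y\in D$ have the same neighbours in $Z$.

In this case (T6) always gives an explicit choice. Each of the seven listed classes contains an evident graph on $\{z_1,\dots,z_m\}\,\dot\cup\,D$ in which $z_i$ is adjacent to the vertices of $D_j$ exactly when $i=j$ (the first five classes), or exactly when $i\le j$ (the last two). The set $\{z_1,\dots,z_m\}$ distinguishes the $D_j$ in this graph and in its complement.

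*Case 2: the distinguishing number is finite.* By (T5), each $G\in\mathcal C$ has a set $S$ of at most $e$ vertices such that $G-S$ has a $c$-flip $H$ of maximum degree at most $d$.

Refine the labels by neighbourhoods in $S$, and give each vertex of $S$ its own label. This shows that $H$, together with $S$ as isolated vertices, is a $(c2^e+e)$-flip of $G$. Since flip integrity is unbounded on $\mathcal C$, the graphs $H$ have arbitrarily large components. Their degrees are at most $d$, so they contain arbitrarily long induced paths.

There are finitely many $c\times c$ flip matrices, so one matrix $M$ occurs for arbitrarily long paths. For a word $w$ over $[c]$, let $F(w)$ be the path labelled by $w$ and then flipped by $M$. By heredity, there are words $w$ of every length with $F(w)\in\mathcal C$.

Take $G_m=F(w)$ with $|w|=m(m+1)$, and record the labels as colours. Let $D$ omit every $(m+1)$-st vertex of the path. Path adjacency is definable from adjacency in $G_m$ and the labels. The formula $\varepsilon$ says that $x$ and $y$ are joined by a subpath inside $D$.

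*Finitely many forbidden induced subgraphs.* Only Case 2 remains, and we use periodic words, in the spirit of [ACFL]. Let all forbidden graphs have at most $h$ vertices.

By Kőnig's infinity lemma, there is an infinite word $w$ all of whose finite factors $w'$ satisfy $F(w')\in\mathcal C$. After deleting a prefix, we may assume that every factor of length at most $h$ occurs infinitely often. Choose positions $i<j$ at which the same factor of length $h$ starts, and put $u=w_i\cdots w_{j-1}$. Then every factor of $uuu\cdots$ of length at most $h$ occurs infinitely often in $w$.

A set of at most $h$ vertices of $F(u^t)$ splits into maximal intervals of the path. Choose occurrences of their label words in $w$ that are pairwise disjoint and non-consecutive. These induce an isomorphic graph, which lies in $\mathcal C$. Hence $F(u^t)$ contains no forbidden graph, for any $t$. So we can build $G_m$ from prefixes of the fixed periodic word $uuu\cdots$.

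*Subgraph-closed classes.* Since flip integrity is unbounded, so is vertex integrity. For every $m$, some member therefore has $m$ disjoint connected subgraphs on $m$ vertices. Otherwise, deleting a maximal family of such subgraphs would give $\mathrm{vi}\le m^2$ throughout $\mathcal C$.

A large connected graph contains a long path or a large star. So $\mathcal C$ contains all paths or all star forests. For paths, use the construction of Case 2 with $M=0$. For star forests, use that of Case 1. ∎

In both reductions below, $m$ is a sufficiently large polynomial in the instance length. The only advice is $G_m$ with its sets $D_i$.

*Proof of part 1.* Take a unary Bin Packing instance with item sizes $a_1,\dots,a_\nu$, capacity $b$ and $t$ bins. In $G_m$, colour $a_i$ vertices of $D_i$ red, for each $i\le\nu$. The formula says:

- $X_1,\dots,X_t$ partition the red vertices, with empty parts allowed;
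- red vertices related by $\varepsilon$ lie in the same $X_j$;
- $|X_j|\le b$ for all $j$.

Its length depends only on $t$, and its satisfying assignments correspond to the packings. Now apply (T4).

*Proof of part 2.* We reduce from 3-Colourability. Let the given graph have vertex set $[\nu]$ and edges $e_1,\dots,e_\mu$. For $e_i=\{a,b\}$ with $a<b$, colour $a$ vertices of $D_i$ red and $b$ other vertices of $D_i$ blue.

A *token* is a nonempty set consisting of all red vertices, or of all blue vertices, of one $D_i$. Being a token is MSO-definable using $\varepsilon$. The sentence says that there are disjoint sets $Z_1,Z_2,Z_3$ such that:

- every token is contained in some $Z_j$;
- tokens of equal cardinality are contained in the same $Z_j$;
- the two tokens of any $D_i$ are contained in different sets $Z_j$.

A token of cardinality $a$ represents the vertex $a$. The first two conditions give each non-isolated vertex one of three colours, and the third says that this colouring is proper. The sentence depends only on $\mathcal C$. ∎

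For subgraph-closed classes, the argument used only that vertex integrity is unbounded. So, assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, model checking on such a class is FPT exactly when its vertex integrity is bounded.

## 8. Open questions

The double-exponential bound is proved only for $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{Lin}}$. The optimal parameter dependence for full PMSO remains open. I also do not know whether the advice in Theorem 4 can be removed for every hereditary class.

## References

- [ACFL] A. Atminas, A. Collins, J. Foniok, V. Lozin. Deciding the Bell number for hereditary graph properties. arXiv:1405.3118.
- [BBW00] J. Balogh, B. Bollobás, D. Weinreich. The speed of hereditary properties of graphs. *J. Combin. Theory B* 79, 2000.
- [BBW05] J. Balogh, B. Bollobás, D. Weinreich. A jump to the Bell number for hereditary graph properties. *J. Combin. Theory B* 95, 2005.
- [B+] R. Bourneuf, N. Claudet, S. Y. Kim, R. McCarty, B. D. Sullivan, S. Thomassé. A combinatorial framework for clustering graph states: algorithms and hardness for rank-integrity. arXiv:2607.09469.
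- [Co] D. C. Cooper. Theorem proving in arithmetic without multiplication. *Machine Intelligence* 7, 1972.
- [DDH] P. G. Drange, M. Dregi, P. van 't Hof. On the computational complexity of vertex integrity and component order connectivity. *Algorithmica* 76, 2016.
- [DGH] J. Dreier, R. Ganian, T. Hamm. Approximate evaluation of quantitative second order queries. arXiv:2305.02056.
- [FV] S. Feferman, R. Vaught. The first order properties of products of algebraic systems. *Fund. Math.* 47, 1959.
- [GaO] R. Ganian, J. Obdržálek. Expanding the expressive power of monadic second-order logic on restricted graph classes. arXiv:1306.5571.
- [Gi] T. Gima. Extending Courcelle's theorem with optimality predicates. arXiv:2608.20175.
- [G+] T. Gima, T. Hanaka, M. Kiyomi, Y. Kobayashi, Y. Otachi. Exploring the gap between treedepth and vertex cover through vertex integrity. *Theor. Comput. Sci.* 918, 2022.
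- [GO] T. Gima, Y. Otachi. Extended MSO model checking via small vertex integrity. ISAAC 2022; arXiv:2202.08445.
- [GR] M. Goemans, T. Rothvoss. Polynomiality for bin packing with a constant number of item types. arXiv:1307.5108.
- [JKMS] K. Jansen, S. Kratsch, D. Marx, I. Schlotter. Bin packing with fixed number of bins revisited. *J. Comput. Syst. Sci.* 79, 2013.
- [Ka] R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.* 12, 1987.
- [KKMT] D. Knop, M. Koutecký, T. Masařík, T. Toufar. Simplified algorithmic metatheorems beyond MSO: treewidth and neighborhood diversity. *Log. Methods Comput. Sci.* 15(4), 2019.
- [KMT] D. Knop, T. Masařík, T. Toufar. Parameterized complexity of fair vertex evaluation problems. arXiv:1803.06878.
- [KNR] V. Kuncak, H. H. Nguyen, M. Rinard. Deciding Boolean algebra with Presburger arithmetic. *J. Autom. Reasoning* 36, 2006.
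- [Le] H. W. Lenstra. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.
- [LM] M. Lampis, V. Mitsou. Fine-grained meta-theorems for vertex integrity. ISAAC 2021; *Log. Methods Comput. Sci.* 20(4), 2024.
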